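\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,vmargin=2.9cm,hmargin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\newcommand\U{\mathbb U}
\newcommand\p{\mathbb P}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\Z{\mathcal Z}
\newcommand\V{\mathcal V}
\newcommand\W{\mathcal W}
\newcommand\F{\mathcal F}
\newcommand\s{\mathcal S}
\newcommand\CC{\mathcal C}
\newcommand\LL{\mathcal L}
\newcommand\e{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

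\begin{document}

\title[A short proof for singular SDEs]{A short proof of the local-in-time theory for singular SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso-Or\'an, Rohde and Tang on martingale solutions, pathwise solutions and blow-up for singular SDEs in Hilbert spaces. Their hypotheses force the regularized coefficients to converge uniformly on compact sets of paths. Hence the estimate that gives uniqueness also shows that the regularized solutions are Cauchy in probability. The limit is the maximal solution, and the blow-up criterion is a by-product of its construction. We use no cut-off equation, no Skorokhod representation and no Gy\"ongy--Krylov lemma. One of the six original hypotheses and the moment condition on the data are not needed. Two linear examples show that two points of the original statement have to be read as they are used in its proof.
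\end{abstract}

\maketitle

\section{Introduction}

Let $\X\hookrightarrow\Y\hookrightarrow\Z$ be separable Hilbert spaces, the second embedding being compact, and let $\W$ be a cylindrical Wiener process over a separable Hilbert space $\U$. This note concerns the Cauchy problem
\begin{equation}\label{SDE}
\dd X=\big(b(t,X)+g(t,X)\big)\dd t+h(t,X)\dd\W,\qquad X(0)=X_0\in\X .
\end{equation}
All coefficients are defined on $[0,\infty)\times\X$. The drift $b$ has values in $\X$, but $g$ only has values in $\Z$ and $h$ only in the Hilbert--Schmidt class $\LL_2(\U;\Y)$. Such problems are called \emph{singular} in \cite{ART}. The typical example is an ideal fluid with transport noise, where $g$ and $h$ lose derivatives. Neither Picard iteration nor It\^o's formula for $\|X\|_\X^2$ is then available.

Alonso-Or\'an, Rohde and Tang \cite[Theorem 2.1]{ART} assume that $g$ and $h$ have regularizations $g_\e$, $h_\e$ with a uniform energy inequality. They obtain (i) martingale solutions, (ii) unique pathwise solutions, and (iii) a blow-up criterion in a weaker norm. Their proof builds on \cite{RTW}. It solves a cut-off equation by means of the theorems of Prokhorov and Skorokhod and a limit theorem for stochastic integrals with varying noise. It then repeats this argument for pairs of approximations in order to apply the Gy\"ongy--Krylov lemma \cite{GK}, and removes the cut-off by decomposing the initial datum. The blow-up criterion takes a further energy estimate and a further hypothesis.

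The closest later work is that of Tang and Wang \cite{TW}. They also start from a cut-off equation, but they stay on the given probability space, need no compact embedding and no moments, and get a blow-up criterion with no extra hypothesis. In return they assume \emph{asymptotic quasi monotonicity}, a pair of inequalities comparing two different regularizations. This is not among the hypotheses of \cite{ART}, and the situation without uniqueness in (i) is not treated.

Our goal is to prove the theorem of \cite{ART} directly from its own hypotheses. Two observations make this possible.

\begin{enumerate}
\item \emph{Different regularizations can be compared without any new hypothesis.} In \cite{ART} the regularized coefficients converge along every convergent sequence of paths. Such convergence is automatically uniform on compact sets. So the regularized solutions solve \eqref{SDE} itself up to an error that vanishes in mean (Lemma \ref{L:consistency}), and the uniqueness estimate shows that they are Cauchy in probability (Lemma \ref{L:Cauchy}). The same error bound identifies the limit law in (i).

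\item \emph{No cut-off is needed.} We pass to the limit in the running supremum of the weaker norm, regarded as a continuous function with values in $[0,\infty]$. The limit $S$ is again continuous, and the life time of the solution is the first time at which $S=\infty$. Continuity of $S$ at zero says that the life time is positive. Continuity of $S$ at the life time is the blow-up criterion (Lemma \ref{L:limit}).
\end{enumerate}

Thus one construction gives the pathwise solution, its maximal extension and the criterion (iii). Besides It\^o calculus, it uses only the three textbook facts in Appendix \ref{S:appendix}. Prokhorov's theorem enters once, in (i).

Several ingredients are known. Proving convergence in probability from a one-sided Lipschitz condition and a maximal inequality is Krylov's method in finite dimensions \cite{Kr}; see also \cite[Chapter 3]{PR}. Approximations of SPDEs are compared up to pairs of stopping times in \cite{GZ}. Lemma \ref{L:bound} is Khasminskii's Lyapunov argument \cite{Kh}, used in a related setting in \cite{BMX}. An inequality like \eqref{S-Lip} appears, for another purpose, in an example in \cite{RTW}. In (i) we identify the stochastic integral through its covariations, as in \cite{BO,HS}. For time continuity we follow \cite{ART,RTW}, except that we apply Fatou's lemma to a H\"older seminorm.

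Two points in the wording of \cite[Theorem 2.1]{ART} need care. One bound in its hypotheses has to be two-sided, and its blow-up criterion concerns finite life times. Both are used in this way in the proof in \cite{ART}, and we state the theorem accordingly. Section \ref{S:examples} shows that the literal readings are false. Remark \ref{R:onesided} gives what remains true with the one-sided bound. All references to \cite{ART} are to its arXiv version.

\section{The local theory for singular SDEs}

\subsection{Notations and definitions}

All spaces are real, and $\inf\emptyset=\infty$. A stochastic basis $\s=(\Omega,\F,\p,\{\F_t\}_{t\ge0},\W)$ is a filtered probability space satisfying the usual conditions, together with a cylindrical Wiener process $\W=\sum_iW_ie_i$, where $\{e_i\}$ is an orthonormal basis of $\U$. We write $\|\cdot\|_2$ for the norm of $\LL_2(\U;\Z)$. For a path $y$ in a normed space we set
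\[
[y]_T=\sup_{0\le s<t\le T}\frac{\|y(t)-y(s)\|}{(t-s)^{1/5}} .
\]
For $N\in\N$ let
\[
B_N=\{x\in\X:\|x\|_\X\le N\},\qquad \CC_N=C([0,N];B_N).
\]
\emph{The ball $B_N$ always carries the metric of $\Z$.} Since $B_N$ is weakly compact in $\X$ and $\X\hookrightarrow\Z$ is compact, $B_N$ is a compact metric space, and its topology is the weak topology of $\X$. In particular, Borel subsets of $\X$ are Borel in $\Z$. Hence an adapted $\X$-valued process that is continuous in $\Z$ is progressively measurable in $\X$. Paths in $\CC_N$ are extended as constants after time $N$.

\begin{Definition}[Martingale solutions]\label{D:M}
A local martingale solution of \eqref{SDE} with initial law $\mu_0$ consists of a stochastic basis $\s$, an almost surely positive stopping time $\tau$ and a process $X$ with the following properties. The stopped process $X(\cdot\wedge\tau)$ is progressively measurable in $\X$ and continuous in $\Z$, the law of $X_0=X(0)$ is $\mu_0$, and almost surely
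\begin{equation}\label{integral}
X(t\wedge\tau)=X_0+\int_0^{t\wedge\tau}(b+g)(s,X(s))\dd s+\int_0^{t\wedge\tau}h(s,X(s))\dd\W,\qquad t\ge0 .
\end{equation}
The first integral is a Bochner integral in $\Z$, and the second is a continuous local martingale in $\Y$.
\end{Definition}

\begin{Definition}[Pathwise solutions]\label{D:P}
Let $\s$ and an $\F_0$-measurable $X_0:\Omega\to\X$ be given. A pair $(X,\tau)$ as in Definition \ref{D:M} is a local pathwise solution if $X(\cdot\wedge\tau)$ is almost surely continuous in $\X$.
\end{Definition}

\begin{Definition}[Maximal solutions]\label{D:max}
A pair $(X,\tau^*)$ is a maximal solution if there are stopping times $\tau_n\uparrow\tau^*$ such that each $(X,\tau_n)$ is a local pathwise solution and $\sup_{t\le\tau_n}\|X(t)\|_\X\ge n$ almost surely on $\{\tau^*<\infty\}$.
\end{Definition}

\subsection{Assumptions and main results}

Let $\V$ be a Banach space with $\Z\hookrightarrow\V$. After rescaling its norm we have $\|\cdot\|_\V\le\|\cdot\|_\Z$.

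\begin{Assumption}\label{A}
The maps $b$, $g$, $h$ are continuous from $[0,\infty)\times\X$ into $\X$, $\Z$, $\LL_2(\U;\Y)$, respectively. The functions $f,k,q:[0,\infty)\to[0,\infty)$ are continuous and non-decreasing. The conditions below are required for all $t\ge0$, $\e\in(0,1)$, $N\in\N$ and $x,y\in B_N$.
\begin{enumerate}[label={$(\mathbf A_{\arabic*})$}]
\item\label{A1} The map $b(t,\cdot):B_N\to\Z$ is continuous, and
\[
\|b(t,x)\|_\X\le k(t)f(\|x\|_\V)\|x\|_\X,\qquad \|b(t,x)-b(t,y)\|_\X\le q(N)k(t)\|x-y\|_\X .
\]

\item\label{A2} There are Borel maps $g_\e$ and $h_\e$ from $[0,\infty)\times\X$ into $\X$ and $\LL_2(\U;\X)$, and constants $C_{\e,N}$, such that
\begin{gather*}
\|g_\e(t,x)\|_\Z+\|g(t,x)\|_\Z+\|h_\e(t,x)\|_{\LL_2(\U;\Y)}+\|h(t,x)\|_{\LL_2(\U;\Y)}\le q(N)k(t),\\
\|g_\e(t,x)\|_\X+\|h_\e(t,x)\|_{\LL_2(\U;\X)}\le C_{\e,N}k(t),\\
\|g_\e(t,x)-g_\e(t,y)\|_\X+\|h_\e(t,x)-h_\e(t,y)\|_{\LL_2(\U;\X)}\le C_{\e,N}k(t)\|x-y\|_\X .
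\end{gather*}
Moreover, whenever $\e_n\to0$,
\begin{align}
\int_0^N\big|\big(g_{\e_n}(s,x_n(s))-g(s,x(s)),\phi\big)_\Z\big|\dd s&\to0&&\text{if $x_n\to x$ in $\CC_N$ and $\phi\in\Z$},\label{conv-g}\\
\|h_{\e_n}(t,x_n)-h(t,x)\|_2&\to0&&\text{if $x_n\to x$ in $B_N$}.\label{conv-h}
\end{align}

\item\label{A3} The regularizations satisfy
\begin{align}
\sum_i(h_\e(t,x)e_i,x)_\X^2&\le k(t)f(\|x\|_\V)\|x\|_\X^4,\label{A3-noise}\\
2(g_\e(t,x),x)_\X+\|h_\e(t,x)\|^2_{\LL_2(\U;\X)}&\le k(t)f(\|x\|_\V)\|x\|_\X^2.\label{A3-drift}
\end{align}

\item\label{A4} We have $\|b(t,x)-b(t,y)\|_\Z\le q(N)k(t)\|x-y\|_\Z$ and
\[
2\big(g(t,x)-g(t,y),x-y\big)_\Z+\|h(t,x)-h(t,y)\|_2^2\le q(N)k(t)\|x-y\|_\Z^2 .
\]

\item\label{A5} There are bounded linear operators $T_\e:\Z\to\X$ such that $\|T_\e x\|_\X\le\|x\|_\X$, $\|T_\e x-x\|_\X\to0$ as $\e\to0$, and
\begin{align}
\Big|2(T_\e g(t,x),T_\e x)_\X+\|T_\e h(t,x)\|^2_{\LL_2(\U;\X)}\Big|&\le q(N)k(t),\label{A5-drift}\\
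\sum_i(T_\e h(t,x)e_i,T_\e x)_\X^2&\le q(N)k(t).\label{A5-noise}
\end{align}
\end{enumerate}
\end{Assumption}

\begin{Theorem}\label{T}
The following statements hold for \eqref{SDE}.
\begin{enumerate}[label={\bf(\roman*)}]
\item\label{T-i} Under \ref{A1}--\ref{A3}, there is a local martingale solution for every Borel probability measure $\mu_0$ on $\X$.

\item\label{T-ii} Assume \ref{A1}--\ref{A5}, and fix $\s$ and an $\F_0$-measurable $X_0:\Omega\to\X$. There is a local pathwise solution $(X,\tau)$ with
\begin{equation}\label{bound}
\sup_{t\ge0}\|X(t\wedge\tau)\|_\X\le\|X_0\|_\X+1\qquad\p\text{-a.s.}
\end{equation}
In particular, $X(\cdot\wedge\tau)\in L^2(\Omega;C([0,\infty);\X))$ if $X_0\in L^2(\Omega;\X)$. Any two local pathwise solutions agree up to the smaller of their stopping times.

\item\label{T-iii} In the setting of \ref{T-ii} there is a unique maximal solution $(X,\tau^*)$, and
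\[
\limsup_{t\uparrow\tau^*}\|X(t)\|_\X=\limsup_{t\uparrow\tau^*}\|X(t)\|_\V=\infty\qquad\p\text{-a.s. on }\{\tau^*<\infty\}.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{R:compare}
We compare this with the statement in \cite{ART}.
\begin{itemize}
\item There the data have second moments, $\X$ is dense in $\Z$ in \ref{A5}, and \ref{T-iii} requires a hypothesis $(\mathbf A_6)$ on a second family of smoothing operators. We need none of these.
\item There the first argument of $g_\e$ and $g$ in \eqref{conv-g} is printed as the upper limit of integration. That version implies ours: apply it to constant paths and use dominated convergence.
\item There \eqref{A5-drift} is printed without the absolute value. The fourth-moment estimate in the proof of time continuity in \cite{ART} needs the absolute value, and it is present in \cite{RTW,TW}. Without it \ref{T-ii} is false (Section \ref{S:ex1}).
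\item There \ref{T-iii} says that one upper limit is infinite if and only if the other is, and the proof shows that the two norms have the same explosion time. This gives the equivalence on $\{\tau^*<\infty\}$. On $\{\tau^*=\infty\}$ it can fail (Section \ref{S:ex2}).
\end{itemize}
\end{Remark}

\subsection{Proof of \ref{T-i} in Theorem \ref{T}}

\subsubsection{Approximation scheme and consistency}

Assume \ref{A1}--\ref{A3}, and fix $\s$ and $X_0$. Put $a=b+g$ and $a_\e=b+g_\e$. Constants $C_N$ may change from line to line but do not depend on $\e$. On $[0,N]\times B_N$, the norms $\|a\|_\Z$, $\|a_\e\|_\Z$, $\|h\|_2$ and $\|h_\e\|_2$ are at most $C_N$. By Lemma \ref{L:Lip}, the problem
\begin{equation}\label{approx}
\dd X_\e=a_\e(t,X_\e)\dd t+h_\e(t,X_\e)\dd\W,\qquad X_\e(0)=X_0,
\end{equation}
has a solution in $\X$ up to an explosion time $\zeta_\e$. Thus
\[
\sigma_\e^N:=N\wedge\inf\{t<\zeta_\e:\|X_\e(t)\|_\X\ge N\}<\zeta_\e .
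\]
It\^o's formula, \ref{A1} and \eqref{A3-drift} give, on $[0,\zeta_\e)$,
\begin{equation}\label{energy}
\dd\|X_\e\|_\X^2\le3k(t)f(\|X_\e\|_\V)\|X_\e\|_\X^2\dd t+2\big(h_\e(t,X_\e)\dd\W,X_\e\big)_\X .
\end{equation}

We measure the error in the drift in a weak norm. Let $\{z_j\}$ be an orthonormal basis of $\Z$, and let $K=B_1\cup\{z_j/j:j\ge1\}$. This set is compact in $\Z$, and $|z|_K=\sup_{\phi\in K}|(z,\phi)_\Z|$ is a norm on $\Z$ dominated by a multiple of $\|z\|_\Z$. Define
\[
d_\e(t,x)=|g_\e(t,x)-g(t,x)|_K+\|h_\e(t,x)-h(t,x)\|_2,\qquad
D_\e^N=\int_0^{\sigma_\e^N}d_\e(t,X_\e(t))\dd t\le C_N .
\]
For a path $x\in\CC_N$ let $F(x)$ be the function $t\mapsto(a(t,x(t)),h(t,x(t)))$, and define $F_\e(x)$ in the same way from $a_\e$ and $h_\e$. For such functions we use the norm
\[
\|(v,H)\|_*=\int_0^N\big(|v(t)|_K+\|H(t)\|_2\big)\dd t .
\]

\begin{Lemma}\label{L:consistency}
Let $N\in\N$.
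\begin{enumerate}[label={\rm(\alph*)}]
\item If $\e_n\to0$ and $x_n\to x$ in $\CC_N$, then $F_{\e_n}(x_n)\to F(x)$. Moreover, $F$ is continuous, and $F_\e\to F$ uniformly on compact subsets of $\CC_N$.
\item The laws of $\widehat X_\e:=\one_{\{X_0\in B_N\}}X_\e(\cdot\wedge\sigma^N_\e)$ are tight on $\CC_N$, and $\E D_\e^N\to0$ as $\e\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The terms with $b$ and $h$ converge by \ref{A1}, \eqref{conv-h} and dominated convergence. For the term with $g$, let $\phi_1,\dots,\phi_m$ be an $\eta$-net of $K$ in $\Z$. Then $|z|_K\le\sum_j|(z,\phi_j)_\Z|+\eta\|z\|_\Z$. So \eqref{conv-g} gives $\limsup_n\|F_{\e_n}(x_n)-F(x)\|_*\le C_N\eta$ for every $\eta>0$, which is the first assertion.

The other two are standard consequences of it. If $x_n\to x$, choose $\e_n\to0$ with $\|F_{\e_n}(x_n)-F(x_n)\|_*\le1/n$. It follows that $F(x_n)\to F(x)$. If the convergence were not uniform on some compact set, there would be $\e_n\to0$ and $x_n\to x$ with $\|F_{\e_n}(x_n)-F(x_n)\|_*$ bounded away from zero. But both terms tend to $F(x)$.

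(b) The set $\mathcal K_L=\{x\in\CC_N:[x]_N\le L\}$ is compact by the Arzel\`a--Ascoli theorem. Lemma \ref{L:Holder}, applied in $\Z$, gives $\p(\widehat X_\e\notin\mathcal K_L)\le C_N/L$. This proves tightness. Since $D_\e^N\le\|F_\e(\widehat X_\e)-F(\widehat X_\e)\|_*$, it also gives
\[
\E D_\e^N\le\sup_{x\in\mathcal K_L}\|F_\e(x)-F(x)\|_*+C_N/L .
\]
Let $\e\to0$ and then $L\to\infty$.
\end{proof}

\subsubsection{Concluding the proof of \ref{T-i}}

We may assume that $\mu_0(B_{N-1})=1$ for some $N\ge2$. Indeed, a general $\mu_0$ is a countable convex combination of such measures. The disjoint union of the corresponding stochastic bases, with the same weights, carries a solution with initial law $\mu_0$.

\emph{Step 1: The limit law.} Let $X_0$ have law $\mu_0$. By Lemma \ref{L:consistency}, the laws of $\Xi_\e=(\widehat X_\e,\sigma_\e^N,(W_i)_i)$ are tight on the Polish space
\[
\overline\Omega=\CC_N\times[0,N]\times C([0,\infty);\R)^{\N}.
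\]
By Prokhorov's theorem they converge weakly, along a sequence $\e\to0$, to a law $\overline\p$. Denote the coordinates on $\overline\Omega$ by $(x,\theta,w)$. Then $x(0)$ has law $\mu_0$. We use the usual augmentation of the filtration generated by the continuous maps
\[
\pi_t(x,\theta,w)=\big(x(\cdot\wedge t),\theta\wedge t,w(\cdot\wedge t)\big).
\]
Since $\{\theta<t\}\in\sigma(\pi_t)$, the coordinate $\theta$ is a stopping time.

Let $0<\eta<1$, and let $\xi$ be the martingale part of \eqref{energy} at time $\eta\wedge\sigma_\e^N$. Then $\E\xi^2\le C_N\eta$ by \eqref{A3-noise}. On $\{\sigma_\e^N<\eta\}$ we have $1\le N^2-\|X_0\|_\X^2\le C_N\eta+\xi$. Hence $\p(\sigma_\e^N<\eta)\le C_N\sqrt\eta$. The set $\{\theta<\eta\}$ is open, so its $\overline\p$-measure obeys the same bound. Thus $\theta>0$ almost surely.

\emph{Step 2: The equation.} Let $\phi\in K$, and let $u=\sum_iu_ie_i$ be a finite sum. On $\overline\Omega$ define
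\begin{align*}
M_t&=\Big(x(t)-x(0)-\int_0^{t\wedge\theta}a(s,x(s))\dd s,\ \phi\Big)_\Z+\sum_iu_iw_i(t),\\
A_t&=\int_0^t\|H_s+u\|_\U^2\dd s,\qquad\text{where } H_s=\one_{\{s<\theta\}}h(s,x(s))^*\phi .
\end{align*}
The adjoint is that of an operator from $\U$ to $\Z$. Both $M_t$ and $A_t$ depend only on $\pi_t$, and both are continuous on $\overline\Omega$ because $F$ is. By \eqref{approx}, the martingale
\[
m_\e(t)=\int_0^t\big(\one_{\{s<\sigma_\e^N\}}h_\e(s,X_\e)^*\phi+u,\dd\W\big)_\U
\]
satisfies $|M_t(\Xi_\e)-m_\e(t)|+|A_t(\Xi_\e)-\langle m_\e\rangle_t|\le CD_\e^N$ and $\E m_\e(t)^2\le Ct$, with $C$ independent of $\e$. Also $D_\e^N\to0$ in $L^2(\Omega)$, as it is bounded. So if $G$ is either $M$ or $M^2-A$, then $G(\Xi_\e)$ differs from a martingale by a process that tends to zero in $L^1(\Omega)$ at each time. For $s<t$ and bounded continuous $\Phi:\overline\Omega\to\R$ we obtain
\[
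\overline\E\big[(G_t-G_s)\,\Phi\circ\pi_s\big]=\lim_{\e\to0}\E\big[(G_t-G_s)(\Xi_\e)\,\Phi(\pi_s\Xi_\e)\big]=0 .
\]
The first equality uses uniform integrability. This holds because $|G_t|\le C_t(1+|\sum_iu_iw_i(t)|^2)$ and the law of the noise does not depend on $\e$. Thus $M$ is a continuous martingale with $\langle M\rangle=A$. This property is preserved by the augmentation.

Taking $\phi=0$, we see from L\'evy's characterization that $\overline\W=\sum_iw_ie_i$ is a cylindrical Wiener process. Let $M^\phi$ denote $M$ for $u=0$. Then $\langle M^\phi\rangle=\int_0^\cdot\|H_s\|_\U^2\dd s$ and, by polarization, $\langle M^\phi,w_i\rangle=\int_0^\cdot(H_s,e_i)_\U\dd s$. It follows that $M^\phi-\int_0^\cdot(H_s,\dd\overline\W)_\U$ has zero quadratic variation, so it vanishes. For $\phi=z_j/j$, $j\ge1$, this is \eqref{integral} for $(x,\theta,\overline\W)$. The stochastic integral is a continuous martingale in $\Y$ by the first bound in \ref{A2}. \qed

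\subsection{Proof of \ref{T-ii} in Theorem \ref{T}}

We now work on the given basis, with the solutions $X_\e$ of \eqref{approx}. Part \ref{T-i} is not used. Until Section \ref{S:continuity} we assume only \ref{A1}--\ref{A4}.

\subsubsection{Uniform estimates and pathwise uniqueness}

For $R\in\N$ define
\[
S_\e(t)=\begin{cases}t+\sup_{s\le t}\|X_\e(s)\|_\V,&t<\zeta_\e,\\ \infty,&t\ge\zeta_\e,\end{cases}
\qquad \rho_\e^R=\inf\{t\ge0:S_\e(t)\ge R\}\le R\wedge\zeta_\e .
\]

\begin{Lemma}\label{L:bound}
For each $R$ we have $\lim_{N\to\infty}\sup_\e\p(\sigma_\e^N\le\rho_\e^R)=0$. Almost surely, $\rho_\e^R<\zeta_\e$ for all $R$, and $S_\e:[0,\infty)\to[0,\infty]$ is continuous.
\end{Lemma}

\begin{proof}
Let $N>R$ and $Y=\|X_\e(\cdot\wedge\sigma_\e^N\wedge\rho_\e^R)\|_\X^2$. On $\{\sigma_\e^N\le\rho_\e^R\}$ we have $\sup_{t\le R}Y(t)\ge N^2$. By \eqref{energy} and Lemma \ref{L:max},
\[
\p(\sigma_\e^N\le\rho_\e^R)\le e^{3Rk(R)f(R)}\,\E\big[1\wedge N^{-2}\|X_0\|_\X^2\big],
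\]
which tends to zero as $N\to\infty$. The event $\{\rho_\e^R=\zeta_\e\}$ is contained in $\{\sigma_\e^N\le\rho_\e^R\}$ for every $N$, so it is null. Hence $S_\e(t)\to\infty$ as $t\uparrow\zeta_\e$.
\end{proof}

\begin{Lemma}\label{L:Cauchy}
\begin{enumerate}[label={\rm(\alph*)}]
\item For each $R$, as $\e,\delta\to0$,
\[
\Delta_{\e,\delta}^R:=\sup_{t\le\rho_\e^R\wedge\rho_\delta^R}\|X_\e(t)-X_\delta(t)\|_\Z\to0\quad\text{in probability.}
\]
\item Let $(X,\tau)$ and $(X',\tau')$ satisfy \eqref{integral} with the same $X_0$ and $\W$, and let their stopped paths be locally bounded in $\X$. Then almost surely $X=X'$ up to time $\tau\wedge\tau'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $t\le N$ and $x,y\in B_N$. Since $B_1\subset K$, we have $|(z,x-y)_\Z|\le2N|z|_K$ for all $z\in\Z$. Also, $\|\cdot\|_2^2$ is Lipschitz on bounded sets. Replacing the regularized coefficients by $g$ and $h$ and using \ref{A4}, we therefore get
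\begin{equation}\label{mono}
2\big(a_\e(t,x)-a_\delta(t,y),x-y\big)_\Z+\|h_\e(t,x)-h_\delta(t,y)\|_2^2
\le C_N\big(\|x-y\|_\Z^2+d_\e(t,x)+d_\delta(t,y)\big).
\end{equation}
Apply It\^o's formula in $\Z$ and Lemma \ref{L:max} to $\|X_\e-X_\delta\|_\Z^2$, stopped at $\sigma_\e^N\wedge\sigma_\delta^N$. For $\eta>0$ this gives
\[
\p(\Delta_{\e,\delta}^R\ge\eta)\le C_N\eta^{-2}\,\E\big(D_\e^N+D_\delta^N\big)+\p(\sigma_\e^N\le\rho_\e^R)+\p(\sigma_\delta^N\le\rho_\delta^R).
\]
Let $\e,\delta\to0$ and then $N\to\infty$, using Lemmas \ref{L:consistency} and \ref{L:bound}.

(b) Stop at $N\wedge\tau\wedge\tau'$, or earlier if $X$ or $X'$ leaves $B_N$. By \ref{A4}, Lemma \ref{L:max} applies to the stopped process $Y=\|X-X'\|_\Z^2$ with $Y(0)=0$ and $r=0$. So $Y=0$, and we let $N\to\infty$.
\end{proof}

\subsubsection{The solution up to its life time}

\begin{Lemma}\label{L:limit}
There are a stopping time $\tau^*>0$ and an adapted process $X$ on $[0,\tau^*)$, continuous in $\Z$, such that
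\begin{equation}\label{blowup}
\limsup_{t\uparrow\tau^*}\|X(t)\|_\V=\infty\qquad\p\text{-a.s. on }\{\tau^*<\infty\}.
\end{equation}
The stopping times $\sigma^N=N\wedge\inf\{t<\tau^*:X(t)\notin B_N\}$ satisfy $\sigma^N<\tau^*$ and $\sigma^N\uparrow\tau^*$ almost surely, and each $(X,\sigma^N)$ satisfies \eqref{integral}.
\end{Lemma}

\begin{proof}
\emph{Step 1: The limit and its life time.} For all $t\ge0$,
\begin{equation}\label{S-Lip}
|S_\e(t)\wedge R-S_\delta(t)\wedge R|\le\Delta^R_{\e,\delta}.
\end{equation}
Up to time $\rho_\e^R\wedge\rho_\delta^R$ this is the triangle inequality. From that time on, one term equals $R$ and the other can only move towards $R$.

By Lemma \ref{L:Cauchy} we can choose $\e_n\downarrow0$ such that $\p(\Delta^n_{\e,\delta}>2^{-n})\le2^{-n}$ for all $\e,\delta\le\e_n$. We abbreviate the index $\e_n$, $n\ge1$, to $n$. Since $\Delta^R$ is non-decreasing in $R$, the Borel--Cantelli lemma shows that almost surely
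\begin{equation}\label{sum}
\sum_n\Delta^R_{n,n+1}<\infty\qquad\text{for every }R .
\end{equation}
By \eqref{S-Lip}, the continuous functions $S_n\wedge R$ converge uniformly for every $R$. Hence $S=\lim_nS_n$ exists and is an adapted, non-decreasing, continuous process with values in $[0,\infty]$. Put
\[
\tau^*=\inf\{t\ge0:S(t)=\infty\}.
\]
This is a stopping time, and it is positive because $S(0)=\|X_0\|_\V<\infty$. If $t<\tau^*$ and $R>S(t)$, then $t<\rho_n^R$ for all large $n$. So by \eqref{sum} the paths $X_n$ converge in $C([0,t];\Z)$. Their limit $X$ satisfies
\[
S(t)=t+\sup_{s\le t}\|X(s)\|_\V,\qquad t<\tau^* .
\]
The continuity of $S$ at $\tau^*$ now gives \eqref{blowup}, and hence $\sigma^N<\tau^*$.

\emph{Step 2: Bounds in $\X$.} Fix $t>0$. For every $R$,
\[
\p(\sigma_n^N\le t<\tau^*)\le\p(\sigma_n^N\le\rho_n^R)+\p\big(S_n(t)\ge R,\ S(t)<\infty\big).
\]
The upper limit in $n$ of the last term is at most $\p(R\le S(t)<\infty)$, which vanishes as $R\to\infty$. So Lemma \ref{L:bound} yields
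\begin{equation}\label{exit}
\lim_{N\to\infty}\limsup_{n\to\infty}\p(\sigma_n^N\le t<\tau^*)=0 .
\end{equation}
Since $B_N$ is closed in $\Z$, we have $\limsup_n\sigma_n^N\le\sigma^N$. By Fatou's lemma and \eqref{exit}, $\p(\sigma^N<t<\tau^*)\to0$ as $N\to\infty$. Taking all rational $t$, we find $\sigma^N\uparrow\tau^*$. Thus $X$ is $\X$-valued and locally bounded in $\X$ on $[0,\tau^*)$.

\emph{Step 3: The equation.} By Step 2, the process
\[
\mathcal E(t)=X(t)-X_0-\int_0^ta(s,X)\dd s-\int_0^th(s,X)\dd\W
\]
is well defined and continuous in $\Z$ on $[0,\tau^*)$. Fix $t$ and $N$. On $\Omega_n=\{t<\sigma^N\wedge\sigma_n^N\}$, subtracting \eqref{approx} gives
\[
\mathcal E(t)=(X-X_n)(t)+\int_0^t\big(a_n(s,X_n)-a(s,X)\big)\dd s+\int_0^{t\wedge\sigma^N\wedge\sigma_n^N}\big(h_n(s,X_n)-h(s,X)\big)\dd\W .
\]
The last term tends to zero in $L^2(\Omega;\Z)$ by It\^o's isometry, \eqref{conv-h} and dominated convergence. The first two terms, multiplied by $\one_{\Omega_n}$, tend to zero almost surely in the norm $|\cdot|_K$. For the second, apply Lemma \ref{L:consistency}(a) to the paths $X_n(\cdot\wedge t)$, along those $n$ for which $\Omega_n$ occurs. Hence $\one_{\Omega_n}|\mathcal E(t)|_K\to0$ in probability. For $\eta>0$ it follows that
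\[
\p\big(t<\tau^*,\ |\mathcal E(t)|_K>\eta\big)\le\p(\sigma^N\le t<\tau^*)+\limsup_{n\to\infty}\p(\sigma_n^N\le t<\tau^*).
\]
The right-hand side vanishes as $N\to\infty$ by Step 2. By continuity, $\mathcal E=0$ on $[0,\tau^*)$.
\end{proof}

\subsubsection{Concluding the proof of \ref{T-ii}}\label{S:continuity}

Now assume \ref{A5} as well. Fix $N$, and put
\[
Y(t)=\|X(t\wedge\sigma^N)\|_\X^2,\qquad Y_\e(t)=\|T_\e X(t\wedge\sigma^N)\|_\X^2 .
\]
Almost surely, $Y_\e(t)\to Y(t)$ for all $t$. It\^o's formula in $\X$ applies to $T_\e X(\cdot\wedge\sigma^N)$. By \ref{A1} and \eqref{A5-drift}, the drift of $Y_\e$ is at most $C_N$ in absolute value. By \eqref{A5-noise} and Lemma \ref{L:Holder}, its martingale part $m_\e$ satisfies $\E[m_\e]_N\le C_N$. So $\Lambda=\liminf_n[m_{1/n}]_N$ is almost surely finite by Fatou's lemma. Passing to the limit path by path, we get
\begin{equation}\label{Holder}
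|Y(t)-Y(s)|\le C_N(t-s)+\Lambda(t-s)^{1/5}\qquad\text{for all }0\le s<t\le N .
\end{equation}
Thus $\|X\|_\X$ is continuous on $[0,\tau^*)$. The process $X$ is also weakly continuous in $\X$, being continuous in $\Z$ and locally bounded in $\X$. Hence it is continuous in $\X$. The stopping times
\begin{equation}\label{taun}
\tau_n=\inf\{t<\tau^*:\|X(t)\|_\X>\|X_0\|_\X+n\},\qquad n\ge1,
\end{equation}
are therefore positive. By \eqref{blowup}, $\tau_n<\tau^*$ on $\{\tau^*<\infty\}$. So each $(X,\tau_n)$ is a local pathwise solution, and $\tau=\tau_1$ satisfies \eqref{bound}. Uniqueness is Lemma \ref{L:Cauchy}(b). \qed

\subsection{Proof of \ref{T-iii} in Theorem \ref{T}}

The times \eqref{taun} increase to $\tau^*$, because $X$ is locally bounded in $\X$. On $\{\tau^*<\infty\}$ we have $\|X(\tau_n)\|_\X\ge n$. Thus $(X,\tau^*)$ is a maximal solution. It satisfies the criterion by \eqref{blowup} and $\X\hookrightarrow\V$.

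Any maximal solution $(X',\tau')$ agrees with $X$ on $[0,\tau^*\wedge\tau')$ by Lemma \ref{L:Cauchy}(b). Each of the two is bounded in $\X$ on compact subsets of its life interval, and unbounded on that interval if it is finite. Hence $\tau'=\tau^*$ almost surely. \qed

\begin{Remark}\label{R:onesided}
The last paragraph and \eqref{blowup} use only \ref{A1}--\ref{A4}. So under these hypotheses alone, every maximal solution satisfies the blow-up criterion.

Suppose that \eqref{A5-drift} is assumed without the absolute value. Then \eqref{Holder} still holds with $Y(t)-Y(s)$ on the left. Together with weak continuity, this makes $X$ right-continuous in $\X$, which is all that the arguments after \eqref{taun} need. Hence Theorem \ref{T} remains true if ``continuous in $\X$'' in Definition \ref{D:P} is replaced by ``weakly continuous and strongly right-continuous in $\X$''.
\end{Remark}

\section{Two examples}\label{S:examples}

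This section justifies the last two points of Remark \ref{R:compare}. It is not used in the proof of Theorem \ref{T}. Both examples are linear and deterministic, with $h=h_\e=0$. We take $\X=\Y=\ell^2$. The space $\Z=\V$ is the sequence space with norm $\|x\|_\Z^2=\sum_{n\ge1}\kappa_n^2x_n^2$, for positive weights $\kappa_n\to0$. Let $P_n$ be the projection onto the first $n$ coordinates, and put $T_\e=P_{\lceil1/\e\rceil}$ and $g_\e=T_\e g$. In both examples the additional hypothesis $(\mathbf A_6)$ of \cite{ART} holds with the same operators. Fix a smooth non-decreasing function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$.

\subsection{A one-sided bound does not give time continuity}\label{S:ex1}

We send energy to infinity along a chain of damped modes. Each mode feeds the next without loss, as in the cascaded systems of \cite{CZKM}. For $n\ge0$ let
\[
E_n(t)=1-2^{-n}+\sum_{j=1}^n2^{-j}\psi\big(n(j^{-1}-t)\big),\qquad p_n=-E_n'\ge0 .
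\]
Then $E_0=0$ and $E_n-E_{n-1}\ge2^{-n}$. So $\gamma_n=(E_n-E_{n-1})^{1/2}$ is smooth, positive, and constant for $t\ge1$. The curve $\gamma=(\gamma_n)_{n\ge1}$ satisfies
\begin{equation}\label{jumps}
\|\gamma(t)\|_\X^2=\lim_{n\to\infty}E_n(t)=1+\sum_{j\ge1}2^{-j}\one_{\{t<1/j\}} .
\end{equation}
Let $b=0$. With $y_0=0$ and $y_n=x_n/\gamma_n(t)$, define the $n$th coordinate of $g$ by
\[
g^n(t,x)=\frac{p_{n-1}(2y_{n-1}-y_n)-p_ny_n}{2\gamma_n}.
\]
Since $2\gamma_n\gamma_n'=p_{n-1}-p_n$, we have $\gamma_n'=g^n(t,\gamma)$. Collecting the terms that contain $p_j$ gives
\begin{equation}\label{dissipative}
2(P_ng(t,x),P_nx)_\X=-\sum_{j=1}^{n-1}p_j(y_j-y_{j+1})^2-p_ny_n^2\le0 .
\end{equation}

We can write $g^n=\beta_n(t)x_{n-1}-\alpha_n(t)x_n$, where $\alpha_n,\beta_n\ge0$ are bounded and continuous and $\beta_1=0$. Choose $\kappa_0=1$ and $\kappa_n=\kappa_{n-1}/(2+\sup_t(\alpha_n+\beta_n))$. Then
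\[
\kappa_n|g^n(t,x)|\le2^{1-n}\|x\|_\X,\qquad
(g(t,x),x)_\Z\le\sum_{n\ge2}\kappa_{n-1}|x_{n-1}|\,\kappa_n|x_n|\le\|x\|_\Z^2 .
\]
By the first bound, $P_ng\to g$ in $\Z$ uniformly on $[0,\infty)\times B_N$. So $g$ is bounded and continuous there, and \ref{A2} holds. The second bound gives \ref{A4}, as $g$ is linear. Finally, \eqref{dissipative} gives \ref{A3}, and it gives \ref{A5} without the absolute value.

By Lemma \ref{L:Cauchy}(b), a local pathwise solution with $X_0=\gamma(0)$ must coincide with $\gamma$. By \eqref{jumps}, $\gamma$ is discontinuous in $\X$ at every time $1/j$. Hence no local pathwise solution exists.

\subsection{The blow-up criterion can fail at infinite time}\label{S:ex2}

Let $\kappa_n=2^{-n}$, $g=0$, $b(t,x)=(\psi(n-t)x_n)_n$ and $X_0=(e^{-n})_n$. Then \ref{A1}--\ref{A5} hold and $\tau^*=\infty$. The $n$th coordinate of the solution is
\[
\exp\Big(-n+\int_0^t\psi(n-s)\dd s\Big).
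\]
It is always at most $1$, and it is at least $e^{-1}$ for $t\ge n$. So $\|X(t)\|_\X\to\infty$ as $t\to\infty$, while $\|X(t)\|_\V\le1$.

\appendix
\section{Auxiliary results}\label{S:appendix}

We state the three standard facts used above. The first follows from the Lipschitz theory in \cite[Chapter 7]{DZ} by the usual localization.

\begin{Lemma}\label{L:Lip}
Let $v:[0,\infty)\times\X\to\X$ and $H:[0,\infty)\times\X\to\LL_2(\U;\X)$ be Borel. Suppose that on each set $[0,N]\times B_N$ they are bounded and uniformly Lipschitz in $x$ for the norm of $\X$. Then for every $\F_0$-measurable initial value, the equation $\dd X=v(t,X)\dd t+H(t,X)\dd\W$ has an adapted solution, continuous in $\X$, on $[0,\zeta)$. Here $\zeta>0$ is a stopping time, and $\sup_{t<\zeta}\|X(t)\|_\X=\infty$ on $\{\zeta<\infty\}$.
\end{Lemma}

\begin{Lemma}\label{L:Holder}
Let $\dd Y=v\dd t+H\dd\W$ on $[0,T]$ in a separable Hilbert space $\mathbb H$, where $v$ and $H$ are progressively measurable and $\|v\|_{\mathbb H}+\|H\|_{\LL_2(\U;\mathbb H)}\le L$. Then $\E[Y]_T\le C(L,T)$.
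\end{Lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality gives $\E\|Y(t)-Y(s)\|_{\mathbb H}^4\le C(L,T)|t-s|^2$. Kolmogorov's criterion \cite[Theorem I.2.1 and its proof]{RY} then bounds the fourth moment of each H\"older seminorm of order less than $1/4$, in terms of this constant, $T$ and the order.
\end{proof}

\begin{Lemma}\label{L:max}
Let $Y\ge0$ be a continuous It\^o process with $\dd Y\le(cY+r)\dd t+\dd m$ on $[0,T]$. Here $c\ge0$ is a constant, $r\ge0$ is progressively measurable, and $m$ is a continuous local martingale. Then for $\lambda>0$,
\[
\p\Big(\sup_{t\le T}Y(t)\ge\lambda\Big)\le\frac{e^{cT}}{\lambda}\,\E\Big[Y(0)\wedge\lambda+\int_0^Tr\dd t\Big].
\]
\end{Lemma}

\begin{proof}
We have $e^{-ct}Y(t)\le Y(0)+\int_0^tr\dd s+\int_0^te^{-cs}\dd m$. Multiply by $\one_{\{Y(0)<\lambda\}}$, and stop at $T$ or when $Y$ reaches $\lambda$. Localization and Fatou's lemma give
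\[
\lambda e^{-cT}\,\p\Big(Y(0)<\lambda\le\sup_{t\le T}Y(t)\Big)\le\E\Big[Y(0)\one_{\{Y(0)<\lambda\}}+\int_0^Tr\dd t\Big].
\]
Add the inequality $\lambda e^{-cT}\p(Y(0)\ge\lambda)\le\E[\lambda\one_{\{Y(0)\ge\lambda\}}]$.
\end{proof}

\end{document}
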